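\documentclass[oneside,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{aspt}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\BL}{{\rm BL}}

\begin{document}

\title[Uniform Consistency of Monte Carlo Particle Filters]{Uniform
Consistency of Monte Carlo Particle Filters: \\ A Criterion,
Counterexamples, and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for ergodic signals with nondegenerate observations, that the
bootstrap particle filter converges uniformly in time, and not just in
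time average, if and only if the particle system is tight. Tightness can
fail for every large number of particles, even for a geometrically ergodic
scalar signal observed in additive Gaussian noise. This answers a question
of van Handel and shows that his sufficient conditions must be amended.
Under a drift condition with a sharp threshold we obtain tightness and,
for regular models, the optimal rate $N^{-1/2}$ uniformly in time, with a
noncompact state space and unbounded observations. If the algorithm is
restarted periodically, geometric ergodicity can replace the drift
condition.
\end{abstract}

\maketitle

\section{Introduction}

In a hidden Markov model, a Markov chain $(X_k)_{k\ge0}$, the signal, is
seen only through noisy observations $(Y_k)_{k\ge0}$. The nonlinear filter
$\pi_k$ is the conditional law of $X_k$ given $Y_0,\ldots,Y_k$. It is seldom
computable, and is usually replaced by the output $\pi_k^N$ of the
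bootstrap particle filter \cite{GSS93} with $N$ particles. Since this
algorithm is meant to run indefinitely with $N$ fixed, one would like its
error to be small uniformly in $k$.

Van Handel \cite{vH} proved for ergodic signals that
\begin{equation}\label{eq:avg}
 \lim_{N\to\infty}\,\sup_{T\ge1}\,\frac1T\sum_{k=1}^T
 \E\|\pi_k^N-\pi_k\|_\BL=0,
\end{equation}
provided that the particle system is tight. His main result
\cite[theorem 4.3]{vH} asserts that tightness follows from geometric
ergodicity for two classes of observation models. Tightness under minimal
assumptions is left as an open problem \cite[remark 4.1]{vH}. (We refer
throughout to the arXiv version of that paper.) The ideal statement would
be that ergodicity alone implies \emph{uniform consistency}:
\begin{equation}\label{eq:unif}
 \lim_{N\to\infty}\,\sup_{k\ge0}\,\E\|\pi_k^N-\pi_k\|_\BL=0.
\end{equation}

We show that (\ref{eq:unif}) is equivalent to tightness (theorem
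\ref{thm:crit}), and that the ideal statement is false. Even
(\ref{eq:avg}) can fail in both classes of models considered in \cite{vH}
(theorem \ref{thm:counter}), so the main theorem of that paper is incorrect
as stated. We then identify a missing hypothesis. With it, we obtain
(\ref{eq:unif}) in place of (\ref{eq:avg}) and, for regular models, the
optimal rate of convergence (theorem \ref{thm:main}).

\subsection{A toy example}

Let $\xi_k,\eta_k$ be i.i.d.\ $N(0,1)$, let $a$ be continuous, and put
$$
 X_k=a(X_{k-1})+\xi_k,\quad X_0=0,\qquad Y_k=X_k+\eta_k,\qquad
 \theta=\limsup_{|x|\to\infty}\frac{|a(x)|}{|x|}.
$$
Our results give the following picture.
\begin{itemize}
\item If $\theta<1$, then
$\sup_k\E|\pi_k^N(f)-\pi_k(f)|\le C\|f\|_\infty/\sqrt N$ for all bounded
measurable $f$. This covers $a(x)=0.9\,x$, the example that motivates
\cite{vH}.
\item For each $\theta>1$ there is an $a$ for which the signal is
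geometrically ergodic, and yet for every large $N$ the error
$\E\|\pi_k^N-\pi_k\|_\BL$ tends to its largest possible value $2$ as
$k\to\infty$.
\end{itemize}
The failure comes from the greedy nature of resampling. When all particles
are far from the signal, the one nearest to the observation is selected. It
owes its position to an atypical noise value, and the dynamics may send
exactly these positions further out. The exact filter retains a little mass
on typical trajectories and recovers, while the particle filter has
discarded them.

\subsection{Previous work}

Uniform bounds of order $N^{-1/2}$ go back to Del Moral and Guionnet
\cite{DG01}; see also \cite{LO04,Del04}. They rest on a mixing condition
that excludes most noncompact models, including the toy example. Uniform
approximations beyond this setting have been obtained by truncation or for
sufficiently informative observations \cite{HC08,CLM}. Whiteley
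\cite{Whi13} and Douc, Moulines and Olsson \cite{DMO14} bound the
\emph{asymptotic} variance of the bootstrap filter uniformly in time on
noncompact spaces. There the limit $N\to\infty$ is taken first, which does
not control the error for a fixed $N$.

Two recent papers are closest to our quantitative results. Caffarel, Del
Moral and de Montella \cite{CDM} prove time-uniform bounds for fixed $N$ on
noncompact spaces, and divergence for \emph{unstable} linear dynamics. Their
potentials are deterministic and are ordered oppositely to a Lyapunov
function outside a fixed compact set. This covers linear models with
$Y_k\equiv0$, but not the unbounded observations generated by the toy
model. Del Moral and Gerber \cite{DG26} bound the largest error up to time
$T$ with high probability, also for unstable signals, with $N$ growing with
$T$. Such growth is unavoidable for the pathwise maximum \cite{Ger,DG26}. We
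instead bound the mean error at each time, averaged over the observations,
with $N$ independent of time. To our knowledge this was not previously
available for the bootstrap filter even when $a(x)=0.9\,x$.

The proofs use the filter stability theorem of \cite{vHs}, the martingale
decomposition of \cite{Del04}, the two-copy approach to forgetting of
\cite{KV08,DFMP09}, and the use of Chebyshev's covariance inequality in
\cite{vH}. The main new step is to couple the \emph{signal} with the law from
which the particles are drawn. After a successful coupling, the particle
filter behaves as if it had just been started from the correct prior.

\subsection{Organization of the paper}

Section \ref{sec:general} sets up the model and states the criterion for
uniform consistency. Section \ref{sec:counter} presents the
counterexamples, and section \ref{sec:tight} the sufficient conditions and
rates. Appendix \ref{app:basic} develops three basic estimates, from which
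the results are deduced in appendix \ref{app:proofs}.

\section{A General Approximation Theorem}\label{sec:general}

\subsection{The hidden Markov model and the bootstrap filter}

The signal takes values in a Polish space $E$, and has transition kernel $P$
and initial law $\mu$. Given the signal, the observations are independent
elements of a Polish space $F$ with $Y_k\sim\Phi(X_k,\cdot)$. We abbreviate
$(Y_j,\ldots,Y_k)$ to $Y_{j:k}$. The norms $\|\cdot\|_\TV$ and
$\|\cdot\|_\BL$ are dual to the classes of measurable, respectively
$1$-Lipschitz, functions bounded by one.

\begin{aspt}[Nondegeneracy]\label{a:nondeg}
$\Phi(x,dy)=\Upsilon(x,y)\,\varphi(dy)$ for a $\sigma$-finite measure
$\varphi$ and a measurable $\Upsilon:E\times F\to\mbox{}]0,\infty[$.
\end{aspt}

Write $\mathsf U(y,\nu)(dx)=\Upsilon(x,y)\nu(dx)/\nu(\Upsilon(\cdot,y))$.
The filter and the predictor satisfy
$$
 \pi_{0-}=\mu,\qquad \pi_k=\mathsf U(Y_k,\pi_{k-}),\qquad
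 \pi_{(k+1)-}=\pi_kP.
$$
The bootstrap filter draws, at time $k$, conditionally i.i.d.\ particles
$x_k^1,\ldots,x_k^N$ from a law $\nu_k^N$, where
$$
 \nu_0^N=\mu,\qquad \pi_{k-}^N=\frac1N\sum_{i=1}^N\delta_{x_k^i},\qquad
 \pi_k^N=\mathsf U(Y_k,\pi_{k-}^N),\qquad \nu_{k+1}^N=\pi_k^NP.
$$
Thus $x_{k+1}^i$ is obtained by selecting an ancestor $\tilde x_k^i$ from
$\pi_k^N$ and moving it with $P$. The randomness used for sampling is
independent of the model. We denote by $\F_k$ the $\sigma$-field generated
by the signal, observations and particles up to time $k$.

Under $\PP^\nu$, both the signal and the particles are started from $\nu$,
so that $\PP=\PP^\mu$. Let $\pi_{j,k}^\nu$ be the exact filter computed from
$Y_{j:k}$ with prior $\nu$ for $X_j$, and let $\pi_k^\nu=\pi_{0,k}^\nu$. A
superscript $x$ stands for $\delta_x$. By the Markov property,
\begin{equation}\label{eq:markov}
 \pi_k=\pi_{j,k}^{\pi_{j-}},\qquad\qquad
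 \PP^\nu(X_k\in\cdot\,|X_j,Y_{0:k})=\pi_{j,k}^{X_j}.
\end{equation}

\subsection{A necessary and sufficient condition}

\begin{aspt}[Ergodicity]\label{a:erg}
The signal is positive Harris recurrent and aperiodic with invariant law
$\lambda$, and $\|P^k(x,\cdot)-\lambda\|_\TV\to0$ uniformly on compact sets.
\end{aspt}

\begin{aspt}[Continuity]\label{a:cont}
$P$ is Feller, and $\Upsilon(\cdot,y)$ is bounded and continuous for each
$y$.
\end{aspt}

These are the standing assumptions of \cite{vH}, apart from the uniformity
on compact sets. This addition is mild.

\begin{lem}\label{lem:local}
The uniformity in assumption \ref{a:erg} is automatic if $P$ is Feller and
the support of $\lambda$ has nonempty interior.
\end{lem}

\begin{thm}\label{thm:crit}
Under assumptions \ref{a:nondeg}--\ref{a:cont}, the following are
equivalent.
\begin{enumerate}
\item $\lim_{N\to\infty}\sup_k\E\|\pi_k^N-\pi_k\|_\BL=0$.
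\item $\lim_{N\to\infty}\sup_k\sup_{\|f\|_\infty\le1}
\E|\pi_k^N(f)-\pi_k(f)|=0$, where $f$ is measurable.
\item For every sequence of times $(k_N)$, the family
$\{\E\pi_{k_N}^N:N\ge1\}$ is tight.
\end{enumerate}
\end{thm}

The proofs are in appendices \ref{app:local} and \ref{app:crit}. In
particular, no mixing condition is needed for uniform consistency when $E$
is compact.

\section{Failure of Tightness}\label{sec:counter}

As in \cite{vH}, the signal is called \emph{geometrically ergodic} with
function $V\ge1$ if $V$ has compact level sets and
$\sup_{|f|\le V}|P^kf(x)-\lambda(f)|\le CV(x)\vartheta^k$ for some $C$ and
$\vartheta<1$. For an irreducible aperiodic chain, this holds if the level
sets of $V$ are compact and small, and $PV\le\rho V+b$ with $\rho<1$
\cite[theorem 16.0.1]{MT93}. We give one example for each case of
\cite[theorem 4.3]{vH}.

\subsection{Case I: bounded observations}

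Let $E=\mathbb Z_+\times\{-1,1\}\subset\mathbb R^2$, and call the two
coordinates the \emph{height} and the \emph{sign}. Put $\varepsilon=1/100$
and $X_0=(0,1)$. From height $n\ge1$ the signal moves to $(n+1,1)$ with
probability $1/4$, and otherwise to $(n-1,-1)$. From height $0$ it moves to
$(1,1)$ with probability $\varepsilon$, and otherwise to $(0,1)$. The
observation $Y_k\in\{-1,1\}$ equals the sign of $X_k$ with probability
$1-\varepsilon$. Thus $\varepsilon\le\Upsilon\le1$ when $\varphi$ is the
counting measure.

\subsection{Case II: strongly unbounded observations}

We specify the function $a$ in the toy example. Fix $\theta>1$ and $t\ge2$,
and put $z_j=\theta^j$. Let $j_0>t$ be so large that for all $j\ge j_0$
$$
 z_j-j-1\ge\max\{z_{j-1},\tfrac34z_j\},\qquad z_j+j\le z_{j+1}-j-2.
$$
For $j\ge j_0$, define
\begin{align*}
 a&=z_{j+1}\quad\mbox{on}\quad G_j=[z_j-j,\ z_j-t],\\
 a&=z_{j-6}\quad\mbox{on}\quad H_j=[z_j-t+j^{-2},\ z_{j+1}-(j+1)-j^{-2}].
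\end{align*}
Extend $a$ continuously, so that it is linear on the gaps between these
intervals and constant to the left of $G_{j_0}$. Then
$\limsup_{|x|\to\infty}|a(x)|/|x|=\theta$.

\subsection{Inconsistency}

\begin{thm}\label{thm:counter}
The signal of case I is geometrically ergodic with $V=(3/2)^{\rm height}$.
For any $\theta>1$ and $q\ge1$, one can choose $t,j_0$ so that the signal of
case II is geometrically ergodic with $V=1+|x|^q$. Both models satisfy
assumptions \ref{a:nondeg}--\ref{a:cont}, and for each there is an $N_0$
such that
$$
 \lim_{k\to\infty}\E\|\pi_k^N-\pi_k\|_\BL=2\qquad
 \mbox{for every }N\ge N_0.
$$
\end{thm}

The proof is in appendix \ref{app:counter}.

\begin{rem}
The two models satisfy the hypotheses of cases I and II of
\cite[theorem 4.3]{vH}, respectively, and violate its conclusion
(\ref{eq:avg}). The gap is in \cite[lemma B.10]{vH}. There the discrete
Gr\"onwall lemma is applied to an inequality
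$\alpha_k\le A+c\sum_{\ell\le k}\beta^{k-\ell+1}\alpha_{\ell-1}$, whose
coefficients depend on $k$. Such an inequality allows exponential growth
unless $c$ is small. The implication from tightness to (\ref{eq:avg}) proved
in \cite{vH} is not affected.
\end{rem}

\section{Sufficient Conditions for Tightness}\label{sec:tight}

\subsection{Uniform consistency and the optimal rate}

What the counterexamples lack is that the signal contracts more than the
update can expand.

\begin{aspt}[Drift]\label{a:drift}
There are a measurable $V:E\to[1,\infty[$ with $\mu(V)<\infty$ and constants
$\rho,b>0$, $c_1\ge1$, $c_2\ge0$ such that, for all $x$ and $\nu$,
$$
 PV\le\rho V+b,\qquad
 \int\mathsf U(y,\nu)(V)\,\Phi(x,dy)\le c_1\nu(V)+c_2V(x),\qquad
 c_1\rho<1.
$$
\end{aspt}

For example, if $u_-(y)\le\Upsilon(x,y)\le u_+(y)$ as in case I of
\cite{vH}, the second inequality holds with $c_1=\int u_+^2/u_-\,d\varphi$
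and $c_2=0$. To obtain a rate we also need the following.

\begin{aspt}[Regularity]\label{a:reg}
$P(x,dx')=p(x,x')\,\sigma(dx')$ for a $\sigma$-finite measure $\sigma$, and:
\begin{enumerate}
\item $p$ is bounded and bounded away from zero on $\{V\le R\}^2$ for every
$R$;
\item $\Upsilon(x,y)\,p(x,x')\le V(x)^\beta\,e(y,x')$ for some $0<\beta<1$
and some function $e$ with $\kappa=\int e\,d\varphi\,d\sigma<\infty$.
\end{enumerate}
\end{aspt}

\begin{thm}\label{thm:main}
Suppose that assumptions \ref{a:nondeg} and \ref{a:drift} hold.
\begin{enumerate}
\item We have $\sup_{k,N}\E\pi_k^N(V)<\infty$. Hence the bootstrap filter is
uniformly consistent if assumptions \ref{a:erg} and \ref{a:cont} hold and
$V$ has compact level sets.
\item If assumption \ref{a:reg} holds, then for each $1\le r<2/(1+\beta)$
there is a $C<\infty$ such that
\begin{equation}\label{eq:rate}
 \sup_{k\ge0}\,\sup_{\|f\|_\infty\le1}
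 \big(\E|\pi_k^N(f)-\pi_k(f)|^r\big)^{1/r}\le\frac{C}{\sqrt N}
 \qquad\mbox{for all }N\ge1.
\end{equation}
\end{enumerate}
\end{thm}

The proof is in appendix \ref{app:main}. By the central limit theorem, the
order $N^{-1/2}$ cannot be improved even at a single time.

\subsection{Additive Gaussian noise}

Let $E=\mathbb R^d$, $F=\mathbb R^{d'}$, and
\begin{equation}\label{eq:gauss}
 X_k=a(X_{k-1})+\xi_k,\qquad\qquad Y_k=h(X_k)+\eta_k.
\end{equation}
Here $a,h$ are continuous with at most linear growth, $\mu$ has moments of
all orders, and the noises are independent with $\xi_k\sim N(0,\Sigma)$,
$\Sigma>0$, and $\eta_k\sim N(0,I)$. The Euclidean norm is denoted by
$\|\cdot\|$.

\begin{cor}\label{cor:gauss}
Suppose that $\limsup_{|x|\to\infty}|a(x)|/|x|<1$ for some norm $|\cdot|$,
and that either
$$
 \mbox{\rm(I) $h$ is bounded,}\qquad\mbox{or}\qquad
 \mbox{\rm(II) }\lim_{|x|\to\infty}\|h(x)\|/|x|=1.
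$$
Then {\rm(\ref{eq:rate})} holds for every $1\le r<2$.
\end{cor}

The proof is in appendix \ref{app:gauss}. The corollary covers every stable
scalar linear Gaussian model. It also covers $a(x)=Ax$, $h(x)=Hx$ whenever
$H$ is injective and $\|HAx\|\le\gamma\|Hx\|$ with $\gamma<1$.

\begin{rem}\textit{Sharpness.}
The same proof shows that the model of case II, with $V=1+|x|^5$, satisfies
assumption \ref{a:reg} and the first two inequalities of assumption
\ref{a:drift}, with $c_1\rho$ as close to $\theta^5$ as we wish. As
$\theta>1$ is arbitrary, the condition $c_1\rho<1$ cannot be relaxed to
$c_1\rho<1+\varepsilon$ for any $\varepsilon>0$, even if geometric
ergodicity with the same $V$ is assumed as well.
\end{rem}

\subsection{Periodic restarts}

The possibility of securing tightness by modifying the algorithm is raised
in \cite[remark 4.1]{vH}. The familiar device of limiting the memory of the
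filter does this at no cost in the rate. Let $n=1+\lceil\log^2N\rceil$ and
$j(k)=n(\lfloor k/n\rfloor-1)^+$. Define $\hat\pi_k^N$ as the output at time
$k$ of a bootstrap filter that is started at time $j(k)$ from $N$
independent samples of $\mu P^{j(k)}$. This needs three populations of size
$N$: two staggered filters, and free copies of the signal that supply the
initial samples.

\begin{thm}\label{thm:restart}
Suppose that the signal is geometrically ergodic with function $V$, that
$\mu(V)<\infty$, and that assumptions \ref{a:nondeg} and \ref{a:reg} hold.
Then {\rm(\ref{eq:rate})} holds for $\hat\pi_k^N$ whenever
$1\le r<2/(1+\beta)$.
\end{thm}

The proof is in appendix \ref{app:restart}. The theorem applies to the
counterexample of case II (with $q\ge5$), and to every linear model
(\ref{eq:gauss}) with stable $A$ and arbitrary $H$. We do not know whether
the \emph{unmodified} algorithm is uniformly consistent for all these linear
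models when $d\ge2$.

\appendix

\section{Some Basic Estimates}\label{app:basic}

Throughout, $f$ is measurable with $\|f\|_\infty\le1$. When the initial law
is $\nu$, we write $\pi_k,\pi_{k-}$ for the filter and predictor with prior
$\nu$. For $i\le j$, let $g_{i,j}(x)$ be the conditional density of
$Y_{i:j}$ given $X_i=x$ with respect to the product of copies of $\varphi$,
evaluated at the observations. Define
$$
 h_{i,j}=\frac{g_{i,j}}{\pi_{i-}(g_{i,j})},\qquad\qquad
 \Delta_{i,j}(x)=\pi_{i,j}^x(f)-\pi_j(f).
$$
Then $h_{i,j}\,d\pi_{i-}$ is the law of $X_i$ given $Y_{0:j}$. The
likelihood of $Y_{0:j}$ is $Z_j=\nu(g_{0,j})$. With $Z_{-1}=1$, we have
$\pi_{i-}(g_{i,j})=Z_j/Z_{i-1}$.

\subsection{The sampling error}

\begin{lem}\label{lem:sample}
Fix $\nu$ and observations $y_{0:n}$ for which all $g_{i,j}$ and $Z_j$ are
finite. Put $w_{i,j}=\pi_{i-}(h_{i,j}^2)$ and
$v_i=\pi_{i-}(h_{i,n}^2\Delta_{i,n}^2)$. For $1\le r\le2$, the expectation
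over the particles satisfies
$$
 \E_y|\pi_n^N(f)-\pi_n(f)|^r\le\Big(\frac6N\sum_{i\le n}v_i\Big)^{r/2}
 +4\min\Big\{1,\ \frac6N\sum_{i\le j\le n}w_{i,j}\Big\}.
$$
\end{lem}

\begin{proof}
Let $\zeta_j=Z_j^{-1}\prod_{i\le j}\pi_{i-}^N(\Upsilon(\cdot,y_i))$ and
$\zeta_{-1}=1$. Fix $j\le n$ and a bounded function $u$, and set
$$
 u_i(x)=h_{i,j}(x)\,\pi_{i,j}^x(u),\qquad
 M_i=\zeta_{i-1}\pi_{i-}^N(u_i)\quad(0\le i\le j),\qquad M_{-1}=\pi_j(u).
$$
We have $u_{i-1}=(Z_{i-2}/Z_{i-1})\,\Upsilon(\cdot,y_{i-1})\,Pu_i$, and so
$M_{i-1}=\zeta_{i-1}\nu_i^N(u_i)$. Hence $M$ is a martingale ending at
$M_j=\zeta_j\pi_j^N(u)$, and its $i$th increment has conditional variance at
most $\zeta_{i-1}^2\nu_i^N(u_i^2)/N$. Taking means gives
$\E_y\zeta_j\pi_j^N=\pi_j$, and therefore
$\E_y\zeta_{i-1}\nu_i^N=\pi_{i-}$.

Let $T=\inf\{i:|\zeta_i-1|>1/2\}$. As $\zeta_{i-1}\le3/2$ on $\{T\ge i\}$,
stopping $M$ at $T$ yields
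$$
 \E_y\big[I_{T\ge j}(M_j-M_{-1})^2\big]\le
 \frac3{2N}\sum_{i\le j}\E_y[\zeta_{i-1}\nu_i^N(u_i^2)]
 =\frac3{2N}\sum_{i\le j}\pi_{i-}(u_i^2).
$$
With $u=1$ this gives $\PP_y(T=j)\le6N^{-1}\sum_{i\le j}w_{i,j}$. With $j=n$
and $u=f-\pi_n(f)$ it gives
$\E_y[I_{T>n}\,\pi_n^N(u)^2]\le6N^{-1}\sum_iv_i$, since $\zeta_n\ge1/2$ on
$\{T>n\}$. Now use Jensen's inequality on $\{T>n\}$ and the bound $|u|\le2$
on $\{T\le n\}$.
\end{proof}

\subsection{Compact families of initial measures}

We use the following result \cite[theorem 5.2 and corollary 5.5]{vHs}. If
the signal is positive Harris recurrent and aperiodic, and assumption
\ref{a:nondeg} holds, then for all $\nu,\nu',\nu''$
\begin{equation}\label{eq:stab}
 \|\pi_n^\nu-\pi_n^{\nu'}\|_\TV\xrightarrow{n\to\infty}0
 \qquad\PP^{\nu''}\mbox{-a.s.}
\end{equation}

\begin{lem}\label{lem:cpt}
Suppose that assumptions \ref{a:nondeg}--\ref{a:cont} hold. Let $\K$ be a
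weakly compact set of probability measures on $E$, and let $\delta>0$.
\begin{enumerate}
\item $\sup_{\nu\in\K}\PP^\nu(\psi(Y_{0:m})>M)\to0$ as $M\to\infty$, for any
$m$ and finite measurable $\psi$.
\item There is an $M\ge1$ such that $\E^{\nu'}W\le\delta+M\,\E^\nu W$ for
all $\nu,\nu'\in\K$ and all functions $0\le W\le1$ of the observation
sequence.
\item There is an $m$ such that
$\E^{\nu'}\|\pi_m^\nu-\pi_m^{\nu'}\|_\TV\le4\delta$ for all
$\nu,\nu'\in\K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For fixed observations, $g_{0,m}$ is bounded and continuous, so
$\nu(g_{0,m})$ is continuous in $\nu$. By Scheff\'e's lemma, the law of
$Y_{0:m}$ is continuous in $\nu$ in total variation. Apply Dini's theorem.

(2) Since $\K$ is tight, assumption \ref{a:erg} gives
\begin{equation}\label{eq:unifK}
 \sup_{\nu\in\K}\|\nu P^\ell-\lambda\|_\TV\xrightarrow{\ell\to\infty}0.
\end{equation}
Choose $\ell$ so that signals $X,X'$ started from any $\nu,\nu'\in\K$ can be
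coupled to agree from time $\ell$ on with probability at least $1-\delta/3$.
By the Feller property there is a compact $K$, independent of $\nu\in\K$,
that contains $X_0,\ldots,X_{\ell-1}$ with probability at least
$1-\delta/3$. On these two events, and given the signals, the law of the
observations $Y'$ of $X'$ has density
$$
 \prod_{i<\ell}\frac{\Upsilon(X_i',y_i)}{\Upsilon(X_i,y_i)}\le
 \psi(y_{0:\ell-1}):=\prod_{i<\ell}
 \frac{\sup_E\Upsilon(\cdot,y_i)}{\inf_K\Upsilon(\cdot,y_i)}<\infty
$$
with respect to the law of the observations of $X$. By (1), we can choose
$M$ so that $\psi(Y'_{0:\ell-1})>M$ has probability at most $\delta/3$,
uniformly in $\nu'$. The claim follows.

(3) Let $s_n(x)=\E^x\|\pi_n^x-\pi_n^\lambda\|_\TV$. By (\ref{eq:stab}) and
dominated convergence, $\lambda(s_n)\to0$. By (\ref{eq:markov}), we have
$\pi_m^\nu=\E^\nu[\pi_{\ell,m}^{X_\ell}|Y_{0:m}]$ for $\ell\le m$. Jensen's
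inequality gives
$$
 \E^\nu\|\pi_m^\nu-\pi_{\ell,m}^\lambda\|_\TV\le\nu P^\ell(s_{m-\ell})
 \le\lambda(s_{m-\ell})+2\|\nu P^\ell-\lambda\|_\TV.
$$
Take $M$ from (2). Choosing first $\ell$ by (\ref{eq:unifK}) and then $m$,
we make the right side at most $\delta/M$ for all $\nu\in\K$. Then
$\E^{\nu'}\|\pi_m^{\nu'}-\pi_{\ell,m}^\lambda\|_\TV\le\delta$, while (2)
gives $\E^{\nu'}\|\pi_m^\nu-\pi_{\ell,m}^\lambda\|_\TV\le3\delta$.
\end{proof}

\subsection{Forgetting in the mean}

The next bound is uniform over all nondegenerate observation kernels.

\begin{lem}\label{lem:forget}
Suppose that assumptions \ref{a:nondeg} and \ref{a:reg}(1) hold, and that
$PV\le\rho V+b$ with $\rho<1$. There are $C<\infty$ and $\vartheta<1$ such
that $\E^\nu|\Delta_{i,n}(X_i)|\le C\nu(V)\vartheta^{n-i}$ for all $\nu$,
$f$ and $i\le n$.
\end{lem}

\begin{proof}
We may assume that $m=n-i\ge1$. Let $X'$ be a conditionally independent copy
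of the signal given $Y_{0:n}$. Put $\psi=\mathrm{sign}\,\Delta_{i,n}$ and
$W=\{\psi(X_i)-\psi(X_i')\}\{f(X_n)-f(X_n')\}$. By (\ref{eq:markov}),
$$
 \E^\nu\big[\,|\Delta_{i,n}(X_i)|\ \big|\,Y_{0:n}\big]
 =\tfrac12\,\E^\nu[W|Y_{0:n}].
$$
For $i\le l<n$ define
$$
 A_l=p(x_l,x_{l+1})p(x_l',x_{l+1}'),\quad
 B_l=p(x_l,x_{l+1}')p(x_l',x_{l+1}),\quad
 t_l=\frac{|A_l-B_l|}{A_l+B_l}.
$$
The conditional law of $(X_l,X_l')_{i\le l\le n}$ is
$\prod_lA_l\,d\mathsf Q$, where $\mathsf Q$ is a multiple of
$$
 \pi_{i-}(dx_i)\pi_{i-}(dx_i')\prod_{l=i+1}^n\sigma(dx_l)\sigma(dx_l')
 \prod_{l=i}^n\Upsilon(x_l,Y_l)\Upsilon(x_l',Y_l).
$$
Given signs $s_i,\ldots,s_n$, exchange $x_l$ and $x_l'$ whenever $s_l=-1$.
This preserves $\mathsf Q$ and each $t_l$, replaces $A_l$ by $B_l$ exactly
when $s_ls_{l+1}=-1$, and multiplies $W$ by $s_is_n=\prod_ls_ls_{l+1}$.
Averaging over the signs gives
$$
 \int W\prod_lA_l\,d\mathsf Q=\int W\prod_l\frac{A_l-B_l}2\,d\mathsf Q,
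 \qquad
 \int\prod_lt_lA_l\,d\mathsf Q=\int\prod_l\frac{|A_l-B_l|}2\,d\mathsf Q.
$$
As $|W|\le4$, we obtain $\E^\nu|\Delta_{i,n}(X_i)|\le2\,\E^\nu\prod_lt_l$.

Fix $\rho<\rho_1<1$, and choose $\Gamma>0$ with
$\vartheta_1=\rho_1^{1/8}(1+b/\Gamma)<1$. The function $U=V+\Gamma$
satisfies $PU\le(1+b/\Gamma)U$ everywhere, and $PU\le\rho_1U$ on $\{V>R\}$
for a suitable $R$. Let $J$ be the number of $i\le l<n$ with $V(X_l)>R$.
Iterating the two inequalities gives
$\E^\nu\rho_1^{-J}\le(1+b/\Gamma)^m\,\E^\nu U(X_i)$, and hence
$$
 \PP^\nu(J>m/8)\le C\nu(V)\vartheta_1^m.
$$
The same bound holds for the corresponding count $J'$, as $X'$ has the same
unconditional law as $X$. If $J,J'\le m/8$, then for at least $m/2-2$
indices $l$ the four points $X_l,X_{l+1},X_l',X_{l+1}'$ all lie in
$\{V\le R\}$. For these indices, assumption \ref{a:reg}(1) bounds $t_l$ by a
constant $t_*\in\mbox{}]0,1[$. Thus
$\E^\nu\prod_lt_l\le t_*^{m/2-2}+2C\nu(V)\vartheta_1^m$.
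\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:local}}\label{app:local}

The function $x\mapsto\|P^n(x,\cdot)-\lambda\|_\TV$ is lower semicontinuous
and decreases to zero with $n$. Fix $\delta>0$ and apply Baire's theorem in
the interior of the support of $\lambda$. This gives an $n$ and an open set
$O$ with $\lambda(O)>0$ on which the function is at most $\delta$. The
probability $q_\ell(x)=\PP^x(X_0,\ldots,X_\ell\notin O)$ is upper
semicontinuous by the Feller property, and decreases to zero by Harris
recurrence. By Dini's theorem it does so uniformly on compact sets. Finally,
the strong Markov property gives
$\|P^{\ell+n}(x,\cdot)-\lambda\|_\TV\le\delta+2q_\ell(x)$. \qed

\subsection{Proof of Theorem \ref{thm:crit}}\label{app:crit}

$(1)\Rightarrow(3)$. The family $\{\mu P^k\}$ is relatively compact, and
$\|\E\pi_k^N-\mu P^k\|_\BL\le\E\|\pi_k^N-\pi_k\|_\BL$. Apply Prokhorov's
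theorem.

$(2)\Rightarrow(1)$. Choose a compact $K$ with $\mu P^k(K^c)\le\delta$ for
all $k$. By the Arzel\`a--Ascoli theorem, the test functions defining
$\|\cdot\|_\BL$ have a finite $\delta$-net $f_1,\ldots,f_m$ in the uniform
norm on $K$. Then
$$
 \|\pi_k^N-\pi_k\|_\BL\le2\delta+\sum_{l=1}^m|(\pi_k^N-\pi_k)(f_lI_K)|
 +\pi_k^N(K^c)+\pi_k(K^c).
$$
Applying (2) to $f_lI_K$ and $I_{K^c}$ bounds the limit superior in (1) by
$4\delta$.

$(3)\Rightarrow(2)$. It suffices to treat an arbitrary sequence of times
$(k_N)$. The family
$$
 \{\E\pi_k^N:N\ge1,\ (k_N-N)^+\le k\le k_N\}
$$
is tight. Indeed, any sequence in it has a subsequence along which either
$(N,k)$ is constant, or $N$ increases strictly and (3) applies. Random
measures with tight means form a tight family \cite[lemma A.2]{vH}, and
$\nu\mapsto\nu P$ is continuous. So for $\delta>0$ there is a compact set
$\K\ni\mu$ such that
\begin{equation}\label{eq:inK}
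 \PP(\nu_j^N\in\K,\ \pi_{j-}\in\K)\ge1-\delta\qquad
 \mbox{whenever }j\ge0,\ k_N-N<j\le k_N.
\end{equation}
Take $m$ from lemma \ref{lem:cpt}(3). For $\nu\in\K$ and $i\le l\le m$,
$$
 h_{i,l}\le\frac{\prod_{s\le l}\|\Upsilon(\cdot,y_s)\|_\infty}
 {\inf_{\nu\in\K}\nu(g_{0,l})}<\infty,
$$
the infimum being positive by continuity. Hence lemma \ref{lem:sample}
provides a finite measurable $\psi$ such that, for particles started from
any $\nu\in\K$ and for all $n\le m$ and $f$,
$$
 \E_y|\pi_n^N(f)-\pi_n^\nu(f)|\le\min\{2,\psi(y_{0:m})/\sqrt N\}.
$$
By lemma \ref{lem:cpt}(1), $\epsilon_N=\sup_{\nu'\in\K}\E^{\nu'}
\min\{2,\psi(Y_{0:m})/\sqrt N\}$ tends to zero.

Let $N>m$. If $k_N\le m$, the error at time $k_N$ is at most $\epsilon_N$.
Otherwise put $j=k_N-m$, and condition on the observations and particles
before time $j$. The observations from time $j$ on then have the law given
by $\PP^{\pi_{j-}}$, and the particles start from $\nu_j^N$. Comparing both
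$\pi_{k_N}^N$ and $\pi_{k_N}=\pi_{j,k_N}^{\pi_{j-}}$ with
$\pi_{j,k_N}^{\nu_j^N}$, and using (\ref{eq:inK}), we get
$$
 \E|\pi_{k_N}^N(f)-\pi_{k_N}(f)|\le2\delta+\epsilon_N+4\delta.
$$
Let $N\to\infty$ and then $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:counter}}\label{app:counter}

Assumptions \ref{a:nondeg} and \ref{a:cont} are evident in both models.
Assumption \ref{a:erg} will follow from geometric ergodicity, as $V$ is
continuous. Fix $N$, and define
$$
 \mathcal A=\Big\{\min_i|x_k^i|\xrightarrow{k\to\infty}\infty\Big\},\qquad
 \mathcal B_k=\Big\{|X_k|\le R,\ |Y_k|\le R,\ \min_i|x_k^i|\le R\Big\}.
$$

\begin{lem}\label{lem:escape}
Suppose that the signal is ergodic, and that for each $R$ there is a
$\delta>0$ such that $\PP(\mathcal A|\F_k)\ge\delta$ on $\mathcal B_k$ for
all $k$. Then $\E\|\pi_k^N-\pi_k\|_\BL\to2$.
\end{lem}

\begin{proof}
By L\'evy's zero-one law, $\PP(\mathcal A|\F_k)\to I_{\mathcal A}$ a.s. So
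$\mathcal B_k$ occurs only finitely often on $\mathcal A^c$, and the same is
trivially true on $\mathcal A$. Thus $\PP(\mathcal B_k)\to0$ for every $R$.
The laws of $(X_k,Y_k)$ are tight, so $\min_i|x_k^i|\to\infty$ in
probability. Now test against $\max\{-1,\min\{1,R+1-|x|\}\}$, and let
$k\to\infty$ and then $R\to\infty$.
\end{proof}

\subsubsection{Case I}

The chain is irreducible and aperiodic, and $PV=\frac78V$ at positive
heights. It is therefore geometrically ergodic. The height is a birth and
death chain, and detailed balance gives
$\lambda({\rm height}\ge1)\le2\varepsilon$. So the long-run frequency of the
observation $-1$ is at most $3\varepsilon$.

Let $\phi=2^{-{\rm height}}$, and condition on the entire signal and
observation path. Suppose that no particle has height $0$ at time $l-1$. The
signs at time $l$ are then i.i.d., they are independent of the ancestors,
and they determine the weights. Hence the conditional mean of
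$\pi_l^N(\phi)$ given the earlier particles is
$\gamma_N(Y_l)\,\pi_{l-1}^N(\phi)$. Here $\gamma_N(y)$ is the mean of
$S/2+2(1-S)$, where $S$ is the total weight of the particles of sign $1$
when $y$ is observed.

Clearly $\gamma_N(-1)\le2$. For $y=1$, the law of large numbers gives
$S\to99/102$ as $N\to\infty$, so $\gamma_N(1)\le2/3$ for $N\ge N_0$. Fix
such an $N$. As $(2/3)^{0.97}\,2^{0.03}<1$, the ergodic theorem shows that
$$
 \Xi_k=\sum_{l>k}\gamma_N(Y_{k+1})\cdots\gamma_N(Y_l)<\infty
 \quad\mbox{a.s.}
$$
Suppose that all heights are at least $J\ge1$ at time $k$, and let $T$ be
the first later time at which some particle has height $0$. Every weight is
at least $\varepsilon/N$. Therefore $\sum_{k<l\le T}\sum_i\phi(x_l^i)$ has
conditional mean at most $N\varepsilon^{-1}2^{-J}\Xi_k$. If this sum is less
than one, then $T=\infty$ and $\mathcal A$ occurs.

From any configuration at time $k$, and whatever the observations, all
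particles move up in each of the next $J$ steps with probability at least
$\varepsilon^{NJ}$. Given $X_k$, the law of $\Xi_{k+J}$ converges to its
stationary law as $J\to\infty$. So we can choose $J=J(N,R)$ such that
$N\varepsilon^{-1}2^{-J}\Xi_{k+J}\le1/2$ has conditional probability at
least $1/2$ whenever $|X_k|\le R$. Thus lemma \ref{lem:escape} applies with
$\delta=\varepsilon^{NJ}/4$.

\subsubsection{Case II}

\emph{Geometric ergodicity.} Let $G=\bigcup_jG_j$, and let $D$ be the union
of the gaps, which has Lebesgue measure at most $2/(j_0-1)$. For some
constant $C$,
$$
 |a(x)|\le\theta^2|x|+C\quad\mbox{for all }x,\qquad
 |a(x)|\le\theta^{-5}|x|+C\quad\mbox{for }x\notin G\cup D.
$$
If $X_1\in G_j$ and $|\xi_2|\le t-1$, then $X_2\in H_{j+1}$. So from any
starting point $x$, the event $\{X_1,X_2\in G\cup D\}$ has probability at
most $\delta_0=2/(j_0-1)+\PP(|\xi_2|>t-1)$. Moreover,
$$
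 |X_3|\le\Theta|x|+C'(1+|\xi_1|+|\xi_2|+|\xi_3|),
$$
where $\Theta=\theta^6$ on this event and $\Theta=\theta^{-1}$ off it.
Choose $t$, and then $j_0$, so large that
$\theta^{-q}+\delta_0\theta^{6q}<1$. Then $P^3V\le\rho V+b$ for some
$\rho<1$ and $b<\infty$. The transition density is positive and continuous,
so compact sets are small. Thus $P^3$ is geometrically ergodic with function
$V$. So is $P$, because $PV/V$ is bounded.

\emph{Escape.} Write $x_l^i=a(\tilde x_{l-1}^i)+\xi_l^i$. Put $s_l=1$ if
$\min_i\xi_l^i\le-t$, and $s_l=-6$ otherwise. These variables are i.i.d.,
with mean larger than $1/2$ for $N\ge N_0$. Fix such an $N$.

Say that the system is \emph{at level $j$} at time $l-1$ if
$a(\tilde x_{l-1}^i)=z_j$ for all $i$. When $j\ge j_0$, call step $l$
\emph{regular} if the following hold:
\begin{enumerate}
\item $Y_l\le z_j/4$;
\item $|\xi_l^i|\le j$ and $\xi_l^i\notin\mbox{}]-t,-t+j^{-2}[$ for all $i$;
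\item if some $x_l^i$ lies in $G_j$, then all the ancestors $\tilde x_l^i$
lie in $G_j$.
\end{enumerate}
Under (2), each particle lies in $G_j\cup H_j$. A regular step therefore
leads to level $j+s_l$. Under (1), for $x\in G_j$ and $x'\in H_j$,
$$
 \frac{\Upsilon(x',Y_l)}{\Upsilon(x,Y_l)}\le e^{-(x'-x)(x-Y_l)}
 \le e^{-z_j/(2j^2)}.
$$
So the conditional probability that (1) holds but the step is irregular is
at most
$$
 N\,\PP(|\xi_1|>j)+Nj^{-2}+N^2e^{-z_j/(2j^2)}\le C_Nj^{-2}.
$$

Fix $J\ge2j_0$. On $\mathcal B_k$, some particle in $[-R,R]$ has weight at
least $e^{-2R^2}/N$. Hence, with conditional probability at least some
$\delta_1(N,R,J)>0$, this particle is the only ancestor selected and all its
offspring land in $G_{J-1}$. The system is then at level $J$ at time $k+1$.
Given $\F_k$, this event is independent of the future observations and of
$s_{k+2},s_{k+3},\ldots$

Let $S_n=s_{k+2}+\cdots+s_{k+n+1}$. The event $\mathcal A$ occurs if all the
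later steps are regular and $J+S_n\ge(J+n)/2$ for all $n\ge0$. Considering
the first irregular step, we bound the conditional probability that this
fails by
$$
 \PP\Big(\inf_n\{S_n-n/2\}<-J/2\Big)+\sum_{n\ge0}\bigg\{
 \frac{4C_N}{(J+n)^2}+\frac{4\,\E(|Y_{k+n+2}|\,|\F_k)}{\theta^{(J+n)/2}}
 \bigg\}.
$$
On $\mathcal B_k$, geometric ergodicity bounds the conditional means
uniformly in $k,n$. The infimum is a.s.\ finite by the law of large numbers.
So the whole expression is at most $1/2$ for a suitable $J=J(N,R)$, and
lemma \ref{lem:escape} applies with $\delta=\delta_1/2$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Fix $c_1\rho<\rho'<1$, choose $\Gamma\ge1$ with
$(c_2+\Gamma)\rho\le\rho'\Gamma$, and put
$$
 L_k=\pi_k^N(V)+\Gamma V(X_k).
$$
Given $\F_{k-1}$, $X_k$ and $\pi_{k-}^N$, the observation $Y_k$ has law
$\Phi(X_k,\cdot)$. So assumption \ref{a:drift} yields
\begin{equation}\label{eq:L}
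 \E(L_k|\F_{k-1})\le c_1\pi_{k-1}^N(PV)+(c_2+\Gamma)PV(X_{k-1})
 \le\rho'L_{k-1}+b',
\end{equation}
where $b'=(c_1+c_2+\Gamma)b$. Similarly, $\E L_0\le(c_1+c_2+\Gamma)\mu(V)$.
Hence $\sup_{k,N}\E L_k<\infty$. Together with theorem \ref{thm:crit}, this
proves the first part.

For the second part, fix $1\le r<2/(1+\beta)$ and put
$n=1+\lceil\log^2N\rceil$. We first treat a correctly initialized filter on
a window of length $2n$. Constants below do not depend on $N$, $f$ or time.

\begin{lem}\label{lem:window}
Suppose that assumptions \ref{a:nondeg} and \ref{a:reg} hold, and that
$PV\le\rho V+b$ with $\rho<1$. For each $R$ there is a $C$ such that,
whenever $\nu(V)\le R$ and $m\le2n$,
$$
 \E^\nu|\pi_m^N(f)-\pi_m^\nu(f)|^r\le CN^{-r/2}.
$$
The same bound holds with $\pi_{i,m}^{X_i}$ in place of $\pi_m^\nu$ if
$0\le i\le m-n$.
\end{lem}

\begin{proof}
Set $g_{j+1,j}=1$. By assumption \ref{a:reg}(2),
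$$
 g_{i,j}\le V^\beta\,\bar g_{i,j},\qquad
 \bar g_{i,j}=\int e(Y_i,x')\,g_{i+1,j}(x')\,\sigma(dx').
$$
As a function of $Y_{i:j}$, the quantity $\bar g_{i,j}$ has integral
$\kappa$. In particular, lemma \ref{lem:sample} applies almost surely. Since
$\pi_{i-}(g_{i,j})$ is the conditional density of $Y_{i:j}$ given the
earlier observations, $D_{i,j}=\bar g_{i,j}/\pi_{i-}(g_{i,j})$ has mean
$\kappa$. From $h_{i,j}\le D_{i,j}V^\beta$ we obtain
$$
 w_{i,j}\le D_{i,j}\,\E^\nu[V(X_i)^\beta|Y_{0:j}],\qquad
 v_i\le D_{i,m}\,\E^\nu[V(X_i)^\beta\Delta_{i,m}(X_i)^2|Y_{0:m}].
$$
For $1/2\le u<1$, $s=u/(1-u)$ and $W\ge0$, the H\"older and Jensen
inequalities give
$$
 \E^\nu\big[(D_{i,j}\,\E^\nu[W|Y_{0:j}])^u\big]
 \le\kappa^u\,(\E^\nu W^s)^{1-u}.
$$
Note that $\sup_i\E^\nu V(X_i)\le R+b/(1-\rho)$. Taking
$u=\alpha:=1/(1+\beta)$, for which $\beta s=1$, we get
$\E^\nu w_{i,j}^\alpha\le C$. Next take $u=r/2$, for which $\beta s<1$. As
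$|\Delta_{i,m}|\le2$, another application of H\"older's inequality gives
$$
 \E^\nu\big[V(X_i)^{\beta s}|\Delta_{i,m}(X_i)|^{2s}\big]
 \le C\,\big(\E^\nu|\Delta_{i,m}(X_i)|\big)^{1-\beta s}.
$$
By lemma \ref{lem:forget}, $\E^\nu v_i^{r/2}$ therefore decays geometrically
in $m-i$. Now use lemma \ref{lem:sample}, the bound
$\min\{1,x\}\le x^\alpha$, and the subadditivity of $x^{r/2}$ and
$x^\alpha$:
$$
 \E^\nu|\pi_m^N(f)-\pi_m^\nu(f)|^r\le CN^{-r/2}+C(m+1)^2N^{-\alpha}.
$$
As $\alpha>r/2$ and $m\le2n$, the first claim follows. The second follows
from lemma \ref{lem:forget}, because $\vartheta^n\le CN^{-r/2}$.
\end{proof}

The lemma proves (\ref{eq:rate}) for $k\le2n$. Fix $k>2n$, and put
$j_1=k-2n$ and $j_2=k-n$. Lemma \ref{lem:forget} gives
$\E|\pi_k(f)-\pi_{j_2,k}^{X_{j_2}}(f)|^r\le CN^{-r/2}$. It thus remains to
bound the mean of
$$
 W=|\pi_k^N(f)-\pi_{j_2,k}^{X_{j_2}}(f)|^r.
$$
For each $j\le j_2$, the variable $W$ is a function of the signal,
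observations and particles from time $j$ on.

\emph{The coupling.} Choose $R\ge2b'/(1-\rho')$ so large that
$K=\{V\le2R\}$ has $\sigma(K)>0$. Let $p_*=\inf_{K\times K}p>0$, and let
$\chi(dx)=\frac12p_*I_K(x)\sigma(dx)$, a measure of mass
$\epsilon\in\mbox{}]0,1/2]$. Introduce independent uniform variables $U_j$
on $[0,1]$, and include $U_j$ in $\F_j$. Define
$$
 \mathcal S_j=\Big\{L_{j-1}\le R,\ X_j\in K,\
 U_j\le\frac{p_*}{2p(X_{j-1},X_j)}\Big\},\qquad
 \tau=\inf\{j\ge j_1:\mathcal S_j\mbox{ occurs}\}.
$$
On $\{L_{j-1}\le R\}$ we have $X_{j-1}\in K$ and $\pi_{j-1}^N(K)\ge1/2$.
Consequently, on this event,
$$
 \PP(\mathcal S_j,\ X_j\in dx\,|\F_{j-1})=\chi(dx)\le\nu_j^N(dx),\qquad
 \nu_j^N(V)\le R+b.
$$
The particles at time $j$ are drawn from $\nu_j^N$ independently of
$(X_j,U_j)$. Thus the conditional law of the whole system from time $j$ on,
restricted to $\mathcal S_j$, is dominated by $\PP^{\nu_j^N}$. By the second
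claim of lemma \ref{lem:window},
\begin{equation}\label{eq:dom}
 \E(I_{\mathcal S_j}W|\F_{j-1})\le CN^{-r/2},\qquad j_1\le j\le j_2.
\end{equation}

\emph{The coupling time.} Put $Q=2b'/\epsilon$. By (\ref{eq:L}),
$$
 \E\big((L_j+Q)I_{\mathcal S_j^c}\big|\F_{j-1}\big)\le
 \rho'L_{j-1}+b'+Q(1-\epsilon I_{L_{j-1}\le R})\le\vartheta_2(L_{j-1}+Q).
$$
Distinguishing the cases $L_{j-1}\le R$ and $L_{j-1}>R$, one checks the last
inequality with
$$
 \vartheta_2=\max\Big\{\rho',\ 1-\frac\epsilon2,\
 \frac{(1+\rho')R/2+Q}{R+Q}\Big\}<1.
$$
Iterating, and using $\sup_{j,N}\E L_j<\infty$, we find that
$\PP(\tau\ge j)\le C\vartheta_2^{j-j_1}$ for $j\ge j_1$.

Finally, $\{\tau=j\}=\{\tau\ge j\}\cap\mathcal S_j$ and
$\{\tau\ge j\}\in\F_{j-1}$. So (\ref{eq:dom}) gives
$$
 \E W\le2^r\,\PP(\tau>j_2)+CN^{-r/2}\sum_{j=j_1}^{j_2}\PP(\tau\ge j)
 \le C'(\vartheta_2^n+N^{-r/2})\le C''N^{-r/2}.
$$
This proves (\ref{eq:rate}). \qed

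\subsection{Proof of Corollary \ref{cor:gauss}}\label{app:gauss}

Take $V=1+|x|^q$, and let $\varphi,\sigma$ be the Lebesgue measures.
Assumption \ref{a:reg}(1) holds by continuity. A nondegenerate Gaussian
density $\phi$ satisfies $\phi(u-v)\le C_s(1+\|v\|)^s(1+\|u\|)^{-s}$ for
every $s>0$. By the linear growth of $a$ and $h$,
$$
 \Upsilon(x,y)\,p(x,x')\le
 \frac{C(1+|x|)^{d+d'+2}}{(1+\|y\|)^{d'+1}(1+\|x'\|)^{d+1}}.
$$
So assumption \ref{a:reg}(2) holds with $\beta=(d+d'+2)/q$ when $q>d+d'+2$,
and $r<2/(1+\beta)$ for large $q$.

Let $\gamma=\limsup|a(x)|/|x|$. The inequality
$(u+v)^q\le(1+\delta)u^q+C_\delta v^q$ for $u,v\ge0$ shows that
$PV\le\rho V+b$ for any $\rho>\gamma^q$ and a suitable $b$.

In case (I), we have
$\mathsf U(y,\nu)(V)\le\exp(2\|h\|_\infty\|y\|+\|h\|_\infty^2/2)\,\nu(V)$.
Integrating gives the second inequality of assumption \ref{a:drift} with
$c_2=0$ and a finite $c_1$ that does not depend on $q$. Hence $c_1\rho<1$
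can be achieved for large $q$.

In case (II), let $\psi(x)=\|h(x)-y\|^q$. As $\Upsilon(\cdot,y)$ is a
decreasing function of $\psi$, their covariance under any $\nu$ is
nonpositive, that is, $\mathsf U(y,\nu)(\psi)\le\nu(\psi)$. For each
$\delta>0$ there is a $C$ such that
$$
 V\le(1+\delta)\psi+C(1+\|y\|^q),\qquad
 \psi\le(1+\delta)V+C(1+\|y\|^q).
$$
Moreover, $\int\|y\|^q\,\Phi(x,dy)\le CV(x)$. So we may take
$c_1=(1+\delta)^2$, and $c_1\rho<1$ for small $\delta$. In both cases
theorem \ref{thm:main} applies. \qed

\subsection{Proof of Theorem \ref{thm:restart}}\label{app:restart}

By geometric ergodicity, there are $\ell\ge1$, $\rho<1$ and $b$ with
$P^\ell V\le\rho^\ell V+b$. The function
$\tilde V=\sum_{i<\ell}\rho^{-i}P^iV$ satisfies $V\le\tilde V\le CV$ and
$P\tilde V\le\rho\tilde V+\rho^{1-\ell}b$. Assumption \ref{a:reg} remains
true for $\tilde V$, and $\sup_j\mu P^j(\tilde V)<\infty$.

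Let $j=j(k)$, so that $k-j<2n$. From time $j$ on, the signal, the
observations and the restarted filter have the law $\PP^{\mu P^j}$. If
$j=0$, apply the first claim of lemma \ref{lem:window}. Otherwise
$k-j\ge n$. Then the second claim of that lemma bounds
$\E|\hat\pi_k^N(f)-\pi_{j,k}^{X_j}(f)|^r$ by $CN^{-r/2}$, and lemma
\ref{lem:forget} gives the same bound for
$\E|\pi_{j,k}^{X_j}(f)-\pi_k(f)|^r$. \qed

\begin{thebibliography}{99}

\bibitem{CDM} M.~Caffarel, P.~Del~Moral, and L.~de~Montella. On the
mathematical foundations of diffusion Monte Carlo. arXiv:2402.04642, 2024.

\bibitem{CLM} D.~Crisan, A.~L\'opez-Yela, and J.~M\'iguez. Stable
approximation schemes for optimal filters. arXiv:1809.00301, 2018.

\bibitem{Del04} P.~Del~Moral. \emph{Feynman--Kac Formulae}. Springer, 2004.

\bibitem{DG26} P.~Del~Moral and M.~Gerber. A perturbation theory for
Feynman--Kac models and their particle interpretations. arXiv:2610.21587,
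2026.

\bibitem{DG01} P.~Del~Moral and A.~Guionnet. On the stability of interacting
processes with applications to filtering and genetic algorithms. \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.}, 37:155--194, 2001.

\bibitem{DFMP09} R.~Douc, G.~Fort, E.~Moulines, and P.~Priouret. Forgetting
the initial distribution for hidden Markov models. \emph{Stochastic Process.
Appl.}, 119:1235--1256, 2009.

\bibitem{DMO14} R.~Douc, E.~Moulines, and J.~Olsson. Long-term stability of
sequential Monte Carlo methods under verifiable conditions. \emph{Ann. Appl.
Probab.}, 24:1767--1802, 2014.

\bibitem{Ger} M.~Gerber. Safety of particle filters: some results on the
time evolution of particle filter estimates. arXiv:2503.21334, 2025.

\bibitem{GSS93} N.~J. Gordon, D.~J. Salmond, and A.~F.~M. Smith. Novel
approach to nonlinear/non-Gaussian Bayesian state estimation. \emph{IEE
Proc. F}, 140:107--113, 1993.

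\bibitem{HC08} K.~Heine and D.~Crisan. Uniform approximations of
discrete-time filters. \emph{Adv. in Appl. Probab.}, 40:979--1001, 2008.

\bibitem{KV08} M.~L. Kleptsyna and A.~Yu. Veretennikov. On discrete time
ergodic filters with wrong initial data. \emph{Probab. Theory Related
Fields}, 141:411--444, 2008.

\bibitem{LO04} F.~Le~Gland and N.~Oudjane. Stability and uniform
approximation of nonlinear filters using the Hilbert metric and application
to particle filters. \emph{Ann. Appl. Probab.}, 14:144--187, 2004.

\bibitem{MT93} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and
Stochastic Stability}. Springer, 1993.

\bibitem{vHs} R.~van Handel. The stability of conditional Markov processes
and Markov chains in random environments. \emph{Ann. Probab.},
37:1876--1925, 2009.

\bibitem{vH} R.~van Handel. Uniform time average consistency of Monte Carlo
particle filters. arXiv:0812.0350, 2008. Journal version: \emph{Stochastic
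Process. Appl.}, 119:3835--3861, 2009.

\bibitem{Whi13} N.~Whiteley. Stability properties of some particle filters.
\emph{Ann. Appl. Probab.}, 23:2500--2537, 2013.

\end{thebibliography}

\end{document}
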